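\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\;\big|\;}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{A dichotomy for coarse universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Banach space either contains a coarse copy of every separable metric space or satisfies a strong concentration principle: every Lipschitz map into it from a bounded grid of $c_0$ factors through Kalton's interlacing graph, on an isometric copy of the grid and up to an error independent of the size of the grid. As a consequence, coarse non-universality is a three-space property and passes from $X$ to $\ell_p(X)$. We also show that a direct sum of two Banach spaces is uniformly or coarse Lipschitz universal only if one of the summands is, and that every uniformly universal Banach space is coarsely universal.
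\end{abstract}

\maketitle

\section{Introduction}

In 1958, Bessaga and Pe\l czy\'nski \cite{BP} found that an operator defined on $c_0$ is either compact or an isomorphism on a copy of $c_0$. Much of the structure theory of Banach spaces without copies of $c_0$ rests on this alternative. It implies, for instance, that if $X$ contains $c_0$ and $Y$ is a closed subspace of $X$, then $Y$ or $X/Y$ contains $c_0$.

In nonlinear geometry $c_0$ has an additional role. By Aharoni's theorem \cite{Aharoni}, it contains a bi-Lipschitz copy of every separable metric space. A Banach space is therefore \emph{coarsely universal}, meaning that all separable metric spaces coarsely embed into it, exactly when it coarsely contains $c_0$. The same applies to uniform and coarse Lipschitz embeddings. Kalton \cite{Kalton} proved that a space is not coarsely universal if it is reflexive, or more generally has his property $\mathcal Q$, or if all its iterated duals are separable. Nontrivial type is another obstruction \cite{MN}, and further ones are given in \cite{JKS}. On the other hand, a coarsely universal space can be a separable dual \cite{Sari} or have finite cotype \cite{Cotype}, and even bi-Lipschitz universality does not force a linear copy of $c_0$ \cite{OpenAI}.

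General criteria for universality were obtained by Baudier, Lancien, Motakis and Schlumprecht \cite{BLMS} and, without additional set-theoretic axioms, by Baudier and Rosendal \cite{BR}. They show that a Polish metric space is coarsely universal precisely when an associated ordinal rank is not countable. These criteria do not describe what happens to $c_0$ when it is mapped into a non-universal space. To our knowledge, it was not even known whether the direct sum of two non-universal Banach spaces can be universal.

In this paper we prove a coarse counterpart of the Bessaga--Pe\l czy\'nski alternative. Let $G_k$ be the set of vectors in $c_0$ with coordinates in $\{0,1,\ldots,k\}$. The \emph{profile} of $x\in G_k$ is the vector $hx$ given by
$$
hx(i)=\max_{n\geqslant i}x(n).
$$
The map $h$ retracts $G_k$ onto the sums of at most $k$ vectors of the summing basis, which is the usual model in $c_0$ of Kalton's interlacing graphs. Two points of $G_k$ are \emph{antipodal} if their distance is $k$. For a Banach space $X$ and a map $f\colon G_k\to X$, put
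$$
\sep f=\inf\{\norm{f(x)-f(y)}\del x,y\text{ antipodal}\},
$$
and let
$$
s(X)=\sup\{\sep f\del k\geqslant1,\ f\colon G_k\to X\text{ is $1$-Lipschitz}\}.
$$

\begin{mainthm}\label{A}
For every Banach space $X$, exactly one of the following holds.
\begin{enumerate}
\item $X$ is coarsely universal.
\item There is a constant $C$ such that, for every $k$ and every $1$-Lipschitz map $f\colon G_k\to X$, there is an isometric embedding $J\colon G_k\to G_k$ with
$$
\norm{f(Jx)-f(Jhx)}\leqslant C\quad\text{for all }x\in G_k.
$$
\end{enumerate}
The second alternative holds if and only if $s(X)<\infty$, and one may then take any $C>2s(X)$.
\end{mainthm}

Thus all non-universal Banach spaces fail to be universal for the same reason: on a suitable copy of the grid they retain nothing of a vector beyond its profile. Because the collapsed pairs are known in advance, different obstructions can be combined.

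\begin{mainthm}\label{B}
Let $Y$ be a closed subspace of a Banach space $X$. If $X$ is coarsely universal, then so is $Y$ or $X/Y$.
\end{mainthm}

\begin{mainthm}\label{C}
Let $1\leqslant p<\infty$. The $\ell_p$-sum of a sequence of Banach spaces $X_n$ is coarsely universal if and only if $\sup_ns(X_n)=\infty$. In particular, $\ell_p(X)$ is coarsely universal if and only if $X$ is.
\end{mainthm}

\begin{mainthm}\label{D}
Let $X$ and $Y$ be Banach spaces.
\begin{enumerate}
\item If the unit ball of $c_0$ uniformly embeds into $X$, then there is a map $c_0\to X$ that is simultaneously a uniform and a coarse embedding.
\item If $X\oplus Y$ is uniformly universal, then so is $X$ or $Y$.
\item If $X\oplus Y$ is coarse Lipschitz universal, then so is $X$ or $Y$.
\end{enumerate}
\end{mainthm}

The number $s(X)$ is a variant of the coarse embeddability ratio introduced by Rosendal \cite{RosSep} and studied further by Das \cite{Das}. Rosendal showed that this ratio decides coarse embeddability into $X$ whenever $X\oplus X$ embeds isomorphically into $X$. He also showed that a uniform embedding of a Banach space into $X$ yields a simultaneously uniform and coarse one into $\ell_p(X)$ \cite{RosEq}. For the source space $c_0$, Theorems \ref{A} and \ref{D} remove both the hypothesis on $X$ and the passage to a larger target. The closest predecessor of Theorem \ref{B} is Su\'arez's three-space theorem for property $\mathcal Q$ \cite{Suarez}. There the map into the quotient can be made nearly constant, which is not possible in our situation.

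Our main tool is the dual Ramsey theorem of Carlson and Simpson \cite{CS}. The idea of using it to reduce tuples of words to finitely many types is due to Hubi\v cka \cite{Hub}. It was brought to the metric setting, for $\ell_\infty$ and the Urysohn sphere, by Bice, de Rancourt, Hubi\v cka and Kone\v cn\'y \cite{BRHK}, following Gowers' oscillation stability theorem for $c_0$ \cite{Gowers}.

In Section \ref{sec:grids}, we let rigid surjections act on the positive cone of $c_0$ in a way that respects profiles, and we deduce two inequalities that every bounded pseudometric satisfies on some copy of the grid. Section \ref{sec:banach} contains the proofs of the four theorems and a strengthening, for Banach targets, of the main result of \cite{BR}. In the last section we show that Theorem \ref{B} has no analogue for products of metric spaces.

\section{Maps on the grids of $c_0$}\label{sec:grids}

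\subsection{Moduli and grids}
All Banach spaces are real and $\N=\{0,1,2,\ldots\}$. The compression and expansion moduli of a map $f$ between metric spaces are
$$
\kappa_f(t)=\inf_{d(x,y)\geqslant t}d\big(f(x),f(y)\big),\qquad
\om_f(t)=\sup_{d(x,y)\leqslant t}d\big(f(x),f(y)\big).
$$
The map is a \emph{coarse embedding} if $\om_f$ is finite and $\kappa_f(t)\to\infty$ as $t\to\infty$. It is a \emph{uniform embedding} if $\om_f(t)\to0$ as $t\to0$ and $\kappa_f(t)>0$ for $t>0$. It is a \emph{coarse Lipschitz embedding} if $\om_f(t)\leqslant Lt+L$ and $\kappa_f(t)\geqslant t/L-L$ for some $L$ and all $t$.

Let $c_0^+$ be the positive cone of $c_0(\N)$. Splitting a vector into its positive and negative parts gives a bi-Lipschitz embedding of $c_0$ into $c_0^+$, so it will always be enough to embed $c_0^+$. Set
$$
C_k=\{x\in c_0^+\del\norm x\leqslant k\},\qquad G=c_0^+\cap\Z^\N,\qquad G_k=G\cap C_k.
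$$
The profile $hx$ is defined as before for all $x\in c_0^+$. The map $h$ is $1$-Lipschitz and $hh=h$. For $f$ defined on $C_k$ or $G_k$ we write $\sep f=\kappa_f(k)$. Points at distance $n$ in $G_k$ are joined by $n$ steps of length one, so a map $f$ on $G_k$ is $\om_f(1)$-Lipschitz, and likewise on $G$.

We write $x\wedge t$ for the coordinatewise minimum of $x$ and the number $t$. For an integer $q\geqslant1$, we write $R_qx=\lfloor qx\rfloor/q$. A map $f$ from $C_{k_1}\times\cdots\times C_{k_m}$ to a Banach space is \emph{tame} if it is bounded and $f\circ R_q\to f$ uniformly as $q\to\infty$, where $R_q$ acts on each component. Uniformly continuous maps are tame, and so are bounded maps of the form $g\circ R_1$.

Say that $x,y\in c_0^+$ are \emph{$D$-split} if, at some coordinate, one of them vanishes and the other is at least $D$. Two points of $C_k$ are at distance $k$ exactly when they are $k$-split. Identifying $\N$ with $\N^2$, define
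$$
Sx(n,t)=\max\{x(n)-t,0\},\qquad n,t\in\N.
$$
Then $S$ is an isometric embedding of $c_0^+$ into itself that fixes $0$ and maps $G$ into $G$. By rounding up the smaller of two coordinates to choose $t$, we see that
\begin{equation}\label{eq:split}
\norm{x-y}\geqslant D+1\ \Longrightarrow\ Sx\text{ and }Sy\text{ are $D$-split}.
\end{equation}
For $x,y\in G$, the vectors $Sx$ and $Sy$ are even $\norm{x-y}$-split.

\subsection{Rigid surjections}
A surjection $\pi$ from $\N$ onto $\N$ or onto $\{0,\ldots,N\}$ is \emph{rigid} if it maps initial segments onto initial segments. Define $\check\pi(i)$ by $\pi\big[[0,i)\big]=[0,\check\pi(i))$, and let $\mu_\pi(n)=\min\pi^{-1}(n)$. Then $\pi(i)\leqslant\check\pi(i)\leqslant i$ and $\check\pi(\mu_\pi(n))=n$. Let $\Gamma_\ell$ be the semigroup of rigid surjections $\N\to\N$ that fix every $i<\ell$. For $\pi\in\Gamma_0$ and $x\in c_0^+$, set
\begin{equation}\label{eq:J}
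J_\pi x(i)=\min\big\{x(\pi(i)),\ hx(\check\pi(i))\big\}.
\end{equation}
The second term keeps $J_\pi x$ in $c_0$ even when $\pi$ has infinite fibres. On tuples, $J_\pi$ acts componentwise.

\begin{lemma}\label{lem:action}
Each $J_\pi$ is an isometric embedding of $c_0^+$ into itself that fixes $0$ and commutes with every $R_q$. In particular, it maps $C_k$ and $G_k$ into themselves. Moreover,
$$
hJ_\pi x=(hx)\circ\check\pi\qquad\text{and}\qquad J_\sigma J_\pi=J_{\pi\circ\sigma}.
$$
\end{lemma}

\begin{proof}
Formula \eqref{eq:J} shows that $J_\pi$ is $1$-Lipschitz and commutes with rounding. It is isometric because $J_\pi x(\mu_\pi(n))=x(n)$.

Since $hx\circ\check\pi$ is non-increasing and dominates $J_\pi x$, it dominates $hJ_\pi x$. The reverse inequality holds because $n\geqslant\check\pi(i)$ implies $\mu_\pi(n)\geqslant i$. Consequently,
$$
J_\sigma J_\pi x(i)=\min\big\{x(\pi\sigma(i)),\ hx(\check\pi\sigma(i)),\ hx(\check\pi\check\sigma(i))\big\}.
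$$
The middle term can be omitted since $\sigma(i)\leqslant\check\sigma(i)$. Finally, $(\pi\circ\sigma)\check{\ }=\check\pi\circ\check\sigma$.
\end{proof}

We view a tuple $\bar x=(x_1,\ldots,x_m)$ in $c_0^+$ as an infinite word whose letter at position $n$ is $\bar x(n)\in\R^m$. A position $n$ is a \emph{drop} of $x\in c_0^+$ if $x(n)>x(n')$ for all $n'>n$. A position is \emph{redundant} in $\bar x$ if its letter occurs earlier in the word and it is not a drop of any component.

\begin{lemma}\label{lem:delete}
Suppose $\bar z$ is obtained from $\bar x$ by deleting finitely many redundant positions, all of them at least $\ell$. Then $\bar x=J_\pi\bar z$ for some $\pi\in\Gamma_\ell$.
\end{lemma}

\begin{proof}
Let $\pi$ map the retained positions increasingly onto $\N$. At a deleted position, give $\pi$ the value that it has at the first occurrence of the same letter, which is a retained position. Then $\pi\in\Gamma_\ell$ and $\bar z\circ\pi=\bar x$.

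For a component $x$ and the corresponding component $z$, the number $hz(\check\pi(i))$ is the maximum of $x$ over the retained positions $n\geqslant i$. If $x(i)>0$, the last position $n\geqslant i$ with $x(n)=hx(i)$ is a drop and is therefore retained. So $hz(\check\pi(i))\geqslant x(i)$, and $J_\pi z=x$.
\end{proof}

For $\ell\leqslant N$, let $\Gamma_\ell(N)$ be the set of rigid surjections $\N\to\{0,\ldots,N\}$ that fix every $i<\ell$, with the product topology. We use the dual Ramsey theorem over an alphabet of size $\ell$ \cite[Theorem 2.2]{CS}, in the following form.

\begin{thm}[Carlson--Simpson]\label{thm:CS}
For every Borel colouring of $\Gamma_\ell(N)$ with finitely many colours, there is $\sigma\in\Gamma_\ell$ such that $\{\tau\circ\sigma\del\tau\in\Gamma_\ell(N)\}$ is monochromatic.
\end{thm}

Let $P=C_{k_1}\times\cdots\times C_{k_m}$. We call $\chi\colon P\to\ell_\infty^d$ \emph{$(\ell,\eps)$-invariant} if
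$$
\norm{\chi(J_\pi\bar x)-\chi(J_{\pi'}\bar x)}\leqslant\eps\qquad\text{for all }\bar x\in P\text{ and }\pi,\pi'\in\Gamma_\ell.
$$

\begin{lemma}\label{lem:stab}
For every tame $\chi\colon P\to\ell^d_\infty$, every $\ell$ and every $\eps>0$, there is $\sigma\in\Gamma_\ell$ such that $\chi\circ J_\sigma$ is $(\ell,\eps)$-invariant.
\end{lemma}

\begin{proof}
Choose $q$ so that $\chi\circ R_q$ is uniformly within $\eps/3$ of $\chi$. As $R_q$ commutes with the action, it suffices to obtain the inequality, with $\eps/3$, for $\bar x\in R_qP$.

These words are eventually zero and use a fixed finite alphabet, and their $i$th component has at most $qk_i$ drops. The number of non-redundant positions is therefore bounded independently of $\bar x$. By Lemma \ref{lem:delete}, there is $N\geqslant\ell$ such that each $\bar x\in R_qP$ equals $J_{\pi_0}\bar z$ for some $\pi_0\in\Gamma_\ell$ and some $\bar z$ in the finite set
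$$
F=\{\bar z\in R_qP\del\bar z(n)=0\text{ for all }n\geqslant N\}.
$$
Since $J_\pi\bar x=J_{\pi_0\circ\pi}\bar z$, we only need to treat $\bar z\in F$.

For such $\bar z$, formula \eqref{eq:J} also defines $J_\tau\bar z\in P$ when $\tau\in\Gamma_\ell(N)$. This word vanishes from position $\mu_\tau(N)$ on and depends only on the values of $\tau$ up to that position. Also, $J_\pi\bar z=J_{\pi\wedge N}\bar z$ for $\pi\in\Gamma_\ell$. Partition the range of $\chi$ into finitely many sets of diameter at most $\eps/3$. Colour $\tau$ by recording, for each $\bar z\in F$, the set that contains $\chi(J_\tau\bar z)$. The colouring is locally constant. If $\sigma$ is given by Theorem \ref{thm:CS}, then
$$
\chi(J_\sigma J_\pi\bar z)=\chi(J_{(\pi\wedge N)\circ\sigma}\bar z)
$$
lies in the same set of the partition for all $\pi\in\Gamma_\ell$.
\end{proof}

\begin{lemma}\label{lem:fusion}
For $j\geqslant1$, let $\chi_j$ be a tame real function on a finite product of sets $C_k$, and let $\eps_j>0$. There is $\sigma\in\Gamma_0$ such that $\chi_j\circ J_\sigma$ is $(j,\eps_j)$-invariant for every $j$.
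\end{lemma}

\begin{proof}
Let $\sigma_0$ be the identity. Inductively apply Lemma \ref{lem:stab} to the tame function $\chi_j\circ J_{\sigma_{j-1}}$. This gives $\pi_j\in\Gamma_j$ such that, with $\sigma_j=\pi_j\circ\sigma_{j-1}$, the function $\chi_j\circ J_{\sigma_j}$ is $(j,\eps_j)$-invariant.

Every rigid surjection satisfies $\pi(i)\leqslant i$, and $\pi_n$ fixes all integers below $n$. Hence the pointwise limits
$$
\tau_j=\lim_{n\to\infty}\pi_n\circ\cdots\circ\pi_{j+1}
$$
exist, are surjective, and belong to $\Gamma_j$. Put $\sigma=\tau_0$, so that $\sigma=\tau_j\circ\sigma_j$ for all $j$. For $\pi\in\Gamma_j$ we then have $J_\sigma J_\pi=J_{\sigma_j}J_{\pi\circ\tau_j}$ with $\pi\circ\tau_j\in\Gamma_j$.
\end{proof}

\subsection{Two inequalities}
The next proposition is the core of the paper. On a suitable copy of the grid, and up to a factor $2$, pairs with a common profile are the closest of all split pairs, while a single edge is the longest of all edges.

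\begin{prop}\label{prop:main}
Let $\rho_1,\ldots,\rho_m$ be bounded pseudometrics on $G_k$ and let $\eps>0$. There are an isometric embedding $J\colon C_k\to C_k$ with $J[G_k]\subseteq G_k$, and points $a,b\in G_k$ with $\norm{a-b}=1$, such that the following hold for each $\rho\in\{\rho_1,\ldots,\rho_m\}$.
\begin{enumerate}
\item If $u,v\in G_k$ and $hu=hv$, then $hJu=hJv$.
\item If $D\in\{1,\ldots,k\}$, $u,v\in G_D$, $hu=hv$, and $x,y\in G_k$ are $D$-split, then
$$
\rho(Ju,Jv)\leqslant2\rho(Jx,Jy)+\eps.
$$
\item If $x,y\in G_k$ and $\norm{x-y}\leqslant1$, then
$$
\rho(Jx,Jy)\leqslant2\rho(a,b)+\eps.
$$
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:stab}, with $\ell=0$, to $\chi(x,y)=\big(\rho_i(R_1x,R_1y)\big)_{i\leqslant m}$. By Lemma \ref{lem:delete}, we get $\sigma$ such that each pseudometric $\rho'(x,y)=\rho(J_\sigma x,J_\sigma y)$ on $G_k$ changes by at most $\eps/3$ when finitely many redundant positions are deleted from the word $(x,y)$.

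For $t\in[0,k]$, consider the block
$$
e(t)=(t\wedge1,\,t\wedge2,\ldots,t\wedge k,\ t\wedge k,\ldots,t\wedge2,\,t\wedge1),
$$
which has an ascending and a descending half. Define, by concatenation,
$$
Ex=(0)\,e(k)\,e(x(0))\,e(x(1))\,e(x(2))\cdots.
$$
Then $E$ is an isometric embedding of $C_k$ into itself that preserves $G_k$. We call the first $k+1$ positions of $Ex$ the \emph{head}. They carry the entries $0,1,\ldots,k$.

For $x\in G_k$, the vector $Ex$ has exactly $k$ drops
$$
d_k(x)<d_{k-1}(x)<\cdots<d_1(x),
$$
all after the head. Here $d_j(x)$ is the position of the term $t\wedge j$ in the descending half of the last block $e(t)$ with $t\geqslant j$, and the entry there is $j$. These positions determine $hEx$ and depend only on $hx$. So $J=J_\sigma E$ satisfies (1), by Lemma \ref{lem:action}.

\smallskip
\emph{Proof of (2).} By symmetry we may assume that $x(n)\geqslant D$ and $y(n)=0$. Since $Eu$ and $Ev$ have the same drops, the word $(Eu,Ev)$ consists of its head followed by
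$$
W_k\,(k,k)\,W_{k-1}\,(k-1,k-1)\cdots W_1\,(1,1)\,(0,0)\,(0,0)\cdots,
$$
where the letters $(j,j)$ shown for $j\geqslant1$ are at the drops, and $W_j$ is a finite word with entries at most $j$. For $j>D$, the word $W_j$ is empty, because the corresponding drops are the first positions of the descending half of the initial block $e(k)$.

Form a triple $(p,q,r)$ from $(Ex,Ex,Ey)$ as follows. For each $j$, insert immediately before position $d_j(x)$ the word $W_j$, with a third entry $0$ added to each letter. No inserted position is a drop of $p$ or $q$, as it is followed by an entry $j$. Nor is it a drop of $r$.

In $(p,r)$, the letters inserted before $d_j(x)$ have the form $(s,0)$ with $s\leqslant j\leqslant D$. The letter $(0,0)$ occurs at position $0$. The others occur in the ascending half of the block coming from coordinate $n$, which precedes $d_j(x)$. Thus all inserted positions are redundant in $(p,r)$, and deleting them gives $(Ex,Ey)$. The same is true of $(q,r)$.

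In $(p,q)$, consider instead the positions inherited from $Ex$ that lie between the head and $d_1(x)$ and are not among the $d_j(x)$. Their letters are diagonal, so they occur in the head, and these positions are not drops. Deleting them gives $(Eu,Ev)$. Therefore
$$
\rho'(Eu,Ev)\leqslant\rho'(p,q)+\tfrac\eps3\leqslant\rho'(p,r)+\rho'(q,r)+\tfrac\eps3\leqslant2\rho'(Ex,Ey)+\eps.
$$

\smallskip
\emph{Proof of (3).} Suppose $\norm{x-y}\leqslant1$. If $Ex$ reaches the value $j\geqslant2$ in some block, then $Ey$ reaches $j-1$ in the same block. Hence $d_j(x)<d_{j-1}(y)$, and symmetrically. Writing $m_j=\max\{d_j(x),d_j(y)\}$, we have
\begin{equation}\label{eq:interlace}
m_j<\min\{d_{j-1}(x),d_{j-1}(y)\}\qquad(2\leqslant j\leqslant k).
\end{equation}
Form $(p,q,r)$ from $(Ex,Ey,\max\{Ex,Ey\})$ by inserting the $k$ letters
$$
(0,0,1),\,(1,1,2),\ldots,(k-1,k-1,k)
$$
immediately after the head, and the letter $(j-1,j-1,j)$ immediately after $m_j$ for each $j$. By \eqref{eq:interlace}, the drops of $p$ and $q$ are those inherited from $Ex$ and $Ey$. The inserted positions are therefore redundant in $(p,q)$, and deleting them gives $(Ex,Ey)$. The drops of $r$ are the positions inserted after the $m_j$.

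Every letter of $(p,r)$ has the form $(s,s)$ or $(s-1,s)$. All such letters occur in the initial segment
$$
U=(0,0)\,(1,1)\cdots(k,k)\ (0,1)\,(1,2)\cdots(k-1,k).
$$
The letter at $d_j(x)$ is $(j,j)$, because the entry of $Ey$ at that position is at most $j$. Delete from $(p,r)$ all positions between $U$ and the last drop of $r$ that are not drops of $p$ or $r$. By \eqref{eq:interlace}, what remains is
$$
(a_0,b_0)=U\ (k,k)\,(k-1,k)\,(k-1,k-1)\,(k-2,k-1)\cdots(1,1)\,(0,1)\,(0,0)\cdots.
$$
This word does not depend on $x$ and $y$, and $(q,r)$ reduces to it in the same way. The triangle inequality gives $\rho'(Ex,Ey)\leqslant2\rho'(a_0,b_0)+\eps$. Take $a=J_\sigma a_0$ and $b=J_\sigma b_0$.
\end{proof}

Taking $D=k$ and $\rho(x,y)=\norm{f(x)-f(y)}$, and observing that $\sep(f\circ J)\leqslant Ls(X)$ when $f$ is $L$-Lipschitz, we obtain the following.

\begin{cor}\label{cor:collapse}
Suppose $s(X)<\infty$, $f\colon G_k\to X$ is $L$-Lipschitz and $\eps>0$. There is an isometric embedding $J\colon G_k\to G_k$ such that, whenever $hu=hv$,
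$$
hJu=hJv\qquad\text{and}\qquad\norm{f(Ju)-f(Jv)}\leqslant2Ls(X)+\eps.
$$
\end{cor}

We shall repeatedly test this on the vectors
$$
u_k=(k,k,0,0,\ldots)\qquad\text{and}\qquad v_k=(0,k,0,0,\ldots),
$$
which are antipodal in $G_k$ and satisfy $hu_k=hv_k=u_k$.

\section{Universal Banach spaces}\label{sec:banach}

\subsection{Sums without cancellation}
It is standard to build an embedding by adding maps that work at different scales, as in \cite{RosEq,RosSep}. Normally the summands are placed in different factors of a direct sum so that they cannot cancel. For maps defined on $c_0$, we can prevent cancellation by changing the domain instead.

\begin{lemma}\label{lem:cancel}
For $j\geqslant1$, let $f_j\colon C_{k_j}\to X$ be tame, and let $m_j\geqslant j$ and $\eps_j>0$. There are isometric embeddings $I_j\colon C_{k_j}\to C_{k_j}$ fixing $0$ with the following property. For every $j$ and $D>0$, and all $x_i,y_i\in C_{k_i}$ $(i\leqslant m_j)$ such that $x_j$ and $y_j$ are $D$-split,
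$$
\Big\lVert\sum_{i\leqslant m_j}\big(f_i(I_ix_i)-f_i(I_iy_i)\big)\Big\rVert\geqslant\tfrac12\kappa_{f_j}(D)-\eps_j.
$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:fusion} to the functions
$$
\chi_j\big((x_i,y_i)_{i\leqslant m_j}\big)=\Big\lVert\sum_{i\leqslant m_j}\big(f_i(x_i)-f_i(y_i)\big)\Big\rVert
$$
to obtain $\sigma$. Choose pairwise disjoint sets $T_{i,n}\subseteq(i,\infty)$, for $i\geqslant1$ and $n\geqslant0$, each consisting of three consecutive integers. Put $V_ix=\sum_nx(n)1_{T_{i,n}}$ and $I_i=J_\sigma V_i$.

Suppose, say, that $x_j(n)\geqslant D$ and $y_j(n)=0$, and consider the word $\bar w=(V_ix_i,V_iy_i)_{i\leqslant m_j}$. Only the component $V_jx_j$ is nonzero on $T_{j,n}$. Let $\bar w'$ be obtained by changing the middle letter on $T_{j,n}$ to zero. This middle position is redundant in $\bar w$, since its two neighbours carry the same letter. It is redundant in $\bar w'$, since the zero letter occurs at position $0$. Deleting it from either word gives the same result, so Lemma \ref{lem:delete} yields
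$$
\chi_j(J_\sigma\bar w')\leqslant\chi_j(J_\sigma\bar w)+\eps_j.
$$
Let $\xi,\xi'\in X$ be the sums whose norms are $\chi_j(J_\sigma\bar w)$ and $\chi_j(J_\sigma\bar w')$. They differ in a single term, and $\xi-\xi'$ is the difference of the values of $f_j$ at two points at distance $x_j(n)\geqslant D$. Hence $\kappa_{f_j}(D)\leqslant\norm{\xi-\xi'}\leqslant2\norm\xi+\eps_j$.
\end{proof}

\begin{prop}\label{prop:glue}
For $j\geqslant1$, let $f_j\colon C_{k_j}\to X$ be tame with $\sep f_j>0$, and let $r_j,t_j>0$. Suppose that
$$
\Omega(t)=\sum_j\om_{f_j}(t/r_j)<\infty\qquad\text{for all }t.
$$
Then there is $F\colon c_0^+\to X$ such that $\om_F\leqslant\Omega$ and, for every $j$,
$$
(k_j+1)r_j\leqslant\norm{x-y}\leqslant t_j\ \Longrightarrow\ \norm{F(x)-F(y)}\geqslant\tfrac14\sep f_j.
$$
\end{prop}

\begin{proof}
We may assume $f_j(0)=0$. Set $\eps_j=\frac18\sep f_j$ and choose $m_j\geqslant j$ with $\sum_{i>m_j}\om_{f_i}(t_j/r_i)\leqslant\eps_j$. Let $I_j$ be given by Lemma \ref{lem:cancel}, and put
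$$
\phi_j(x)=S(x/r_j)\wedge k_j,\qquad F(x)=\sum_jf_j\big(I_j\phi_j(x)\big).
$$
The series converges absolutely and $\om_F\leqslant\Omega$. If $\norm{x-y}$ is in the stated range, then $\phi_j(x)$ and $\phi_j(y)$ are $k_j$-split by \eqref{eq:split}. The first $m_j$ terms of $F(x)-F(y)$ then have a sum of norm at least $\frac12\sep f_j-\eps_j$, and the others contribute at most $\eps_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $s(X)<\infty$, then Corollary \ref{cor:collapse}, applied to the pairs $x,hx$, gives (2) for every $C>2s(X)$. Conversely, (2) applied to $x=v_k$ gives $s(X)\leqslant C$. It remains to show that $X$ is coarsely universal if and only if $s(X)=\infty$.

A coarse embedding $f\colon c_0\to X$ is $\om_f(1)$-Lipschitz on $G$, and so $s(X)\geqslant\kappa_f(k)/\om_f(1)$ for every $k$. Thus $s(X)=\infty$.

Now suppose $s(X)=\infty$. Choose $2^{-j}$-Lipschitz maps $g_j\colon G_{k_j}\to X$ with $\sep g_j\geqslant j$. Precomposing with truncations, we may assume that $k_j$ is strictly increasing. The tame maps $f_j=g_j\circ R_1$ satisfy $\sep f_j\geqslant j$ and $\om_{f_j}(t)\leqslant2^{-j}(t+1)$. Proposition \ref{prop:glue}, with $r_j=1$ and $t_j=k_{j+1}+1$, gives a map $F$ with $\om_F(t)\leqslant t+1$ and $\kappa_F(k_j+1)\geqslant j/4$. This is a coarse embedding.
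\end{proof}

\subsection{Subspaces and quotients}
By Theorem \ref{A}, the following estimate implies Theorem \ref{B}.

\begin{thm}
Let $Y$ be a closed subspace of $X$, and suppose $s(Y)$ and $s(X/Y)$ are finite. Then
$$
s(X)\leqslant4s(Y)+4s(X/Y)+8s(Y)s(X/Y).
$$
\end{thm}

\begin{proof}
Let $f\colon G_k\to X$ be $1$-Lipschitz, and fix $c>2s(X/Y)$ and $\eps>0$. Apply Corollary \ref{cor:collapse} to the composition of $f$ with the quotient map. We obtain an isometric embedding $J$ such that $f(Jx)-f(Jhx)$ is at distance less than $c$ from $Y$ for every $x\in G_k$. Choose $g\colon G_k\to Y$ with
$$
\norm{f(Jx)-f(Jhx)-g(x)}\leqslant c.
$$
Since $h$ is $1$-Lipschitz, $g$ is $(2+2c)$-Lipschitz.

Apply Corollary \ref{cor:collapse} again, this time to $g$, and let $u$ and $v$ be the images of $u_k$ and $v_k$ under the resulting embedding. Then $u$ and $v$ are antipodal, $hu=hv$, and
$$
\norm{g(u)-g(v)}\leqslant4(1+c)s(Y)+\eps.
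$$
The terms $f(Jhu)$ and $f(Jhv)$ are equal, so
$$
\sep f\leqslant\norm{f(Ju)-f(Jv)}\leqslant2c+4(1+c)s(Y)+\eps.
$$
Let $\eps\to0$ and $c\to2s(X/Y)$.
\end{proof}

\subsection{Infinite sums}
For $\M\subseteq\N$, let $[\M]^k$ be the set of increasing $k$-tuples from $\M$. Two tuples \emph{interlace} if, possibly after exchanging them, $n_1\leqslant m_1\leqslant n_2\leqslant\cdots\leqslant n_k\leqslant m_k$. A Banach space $Z$ has \emph{property $\mathcal Q$} with constant $K$ if the following holds for every $k$: whenever $g\colon[\N]^k\to Z$ sends interlacing tuples to points at distance at most $1$, there is an infinite $\M$ such that $g\big[[\M]^k\big]$ has diameter at most $K$. Kalton \cite{Kalton} showed that reflexive spaces and stable spaces have this property. In particular, $\ell_p$ has it for $1\leqslant p<\infty$.

We first show that the concentration in this definition extends to an entire copy of the grid.

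\begin{prop}\label{prop:Q}
If $Z$ has property $\mathcal Q$ with constant $K$, then every $1$-Lipschitz map $g\colon G_k\to Z$ sends some isometric copy of $G_k$ onto a set of diameter at most $5K+2$.
\end{prop}

\begin{proof}
Put $\xi_{\bar n}=\sum_{j=1}^k1_{[0,n_j]}\in G_k$. Interlacing tuples give vectors at distance at most $1$, while $\xi_{\bar n}$ and $\xi_{\bar m}$ are antipodal if $n_k<m_1$. Hence $s(Z)\leqslant K$.

Choose $J$ with $\norm{g(Jx)-g(Jhx)}\leqslant2K+1$ for all $x$. Then choose an infinite $\M$ such that $\{g(J\xi_{\bar n})\del\bar n\in[\M]^k\}$ has diameter at most $K$. With $E$ as in the proof of Proposition \ref{prop:main}, let $Vx$ be the vector obtained by placing the entries of $Ex$, in order, on $\M$, with zeros elsewhere. Then $V$ is an isometric embedding and $hVx=\xi_{\bar n}$, where $\bar n\in[\M]^k$ lists the drops of $Vx$. The copy $JV[G_k]$ is as required.
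\end{proof}

Theorem \ref{C} is the case $Z=\ell_p$ of the next result.

\begin{thm}
Let $Z$ be a Banach space with property $\mathcal Q$ and a normalized $1$-unconditional basis $(z_n)_{n\geqslant1}$. Then $X=\big(\sum_nX_n\big)_Z$ is coarsely universal if and only if $\sup_ns(X_n)=\infty$.
\end{thm}

\begin{proof}
Clearly $s(X)\geqslant\sup_ns(X_n)$. By Theorem \ref{A}, it suffices to assume that $s=\sup_ns(X_n)$ is finite and to bound $s(X)$.

First let $f=(f_n)_{n\leqslant m}$ be a $1$-Lipschitz map from $G_k$ into the sum of the first $m$ spaces. Apply Proposition \ref{prop:main} to $\rho_n(x,y)=\norm{f_n(x)-f_n(y)}$. By (3), the map $f_n\circ J$ is $(2\rho_n(a,b)+\eps)$-Lipschitz on $G_k$. So (2) gives
$$
\rho_n(Ju_k,Jv_k)\leqslant2\sep(f_n\circ J)+\eps\leqslant4s\rho_n(a,b)+(2s+1)\eps.
$$
The edge $a,b$ is the same for every $n$, and $\big\lVert\sum_n\rho_n(a,b)z_n\big\rVert=\norm{f(a)-f(b)}\leqslant1$. By unconditionality, $\sep f\leqslant4s+m(2s+1)\eps$. As $\eps$ is arbitrary, $\sep f\leqslant4s$, independently of $m$.

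Now let $f=(f_n)\colon G_k\to X$ be any $1$-Lipschitz map. The map $g(x)=\sum_n\norm{f_n(x)}z_n$ is $1$-Lipschitz into $Z$. Let $K$ be the property $\mathcal Q$ constant. By Proposition \ref{prop:Q}, there is an isometric embedding $J_0$ such that $gJ_0[G_k]$ has diameter at most $5K+2$. Choose $m$ so that the tail of $g(J_00)$ beyond coordinate $m$ has norm at most $1$. Then the corresponding tail of $f(J_0x)$ has norm at most $5K+3$ for every $x\in G_k$. Applying the first part to $(f_n\circ J_0)_{n\leqslant m}$, we obtain $\sep f\leqslant4s+10K+6$.
\end{proof}

\subsection{Uniform embeddings}
The following proposition implies Theorem \ref{D}(1).

\begin{prop}\label{prop:uniform}
Suppose there is a uniformly continuous map $f\colon C_1\to X$ with $\sep f>0$. Then there is a map $c_0^+\to X$ that is both a uniform and a coarse embedding.
\end{prop}

\begin{proof}
Write $\beta=\sep f$, and choose $\lambda_n$ increasing to infinity with $n\,\om_f(n/\lambda_n)\leqslant2^{-n}$. Apply Proposition \ref{prop:glue}, with all $k_j=1$, to an enumeration $(f_j,r_j,t_j)$ of the triples
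$$
\big(2^{-n}f,\ 1/n,\ n\big)\qquad\text{and}\qquad\big(nf,\ \lambda_n,\ 2\lambda_{n+1}\big),\qquad n\geqslant1.
$$
Since $f$ is bounded, the function
$$
\Omega(t)=\sum_n2^{-n}\om_f(nt)+\sum_nn\,\om_f(t/\lambda_n)
$$
is finite, and it tends to $0$ as $t\to0$ by dominated convergence. The resulting map $F$ has $\om_F\leqslant\Omega$. Moreover, $\norm{F(x)-F(y)}$ is at least $2^{-n}\beta/4$ when $2/n\leqslant\norm{x-y}\leqslant n$, and at least $n\beta/4$ when $2\lambda_n\leqslant\norm{x-y}\leqslant2\lambda_{n+1}$. So $\kappa_F$ is positive on $(0,\infty)$ and tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(2)]
Let $f=(f_1,f_2)\colon C_1\to X\oplus_\infty Y$ be a uniform embedding and put $\beta=\sep f>0$. Choose $k$ with $\om_f(1/k)\leqslant\beta/12$, and define $g_i(x)=f_i(x/k)$ on $C_k$. Apply Proposition \ref{prop:main}, with $\eps=\beta/3$, to the two pseudometrics induced on $G_k$ by $g_1$ and $g_2$.

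For some $i$ we have $\norm{g_i(Ju_k)-g_i(Jv_k)}\geqslant\beta$. Therefore $\norm{g_i(Jx)-g_i(Jy)}\geqslant\beta/3$ for all antipodal $x,y\in G_k$. If $x,y\in C_k$ are at distance $k$, then $R_1x$ and $R_1y$ are antipodal, and so
$$
\norm{g_i(Jx)-g_i(Jy)}\geqslant\beta/3-2\om_f(1/k)\geqslant\beta/6.
$$
Proposition \ref{prop:uniform} now applies to $x\mapsto g_i(J(kx))$.
\end{proof}

\subsection{Coarse Lipschitz embeddings}
We first reduce the problem to bounded grids by combining the usual decomposition into annuli with Lemma \ref{lem:cancel}.

\begin{prop}\label{prop:CL}
Suppose the grids $G_k$ admit bi-Lipschitz embeddings into $X$ with uniformly bounded distortion. Then $X$ is coarse Lipschitz universal.
\end{prop}

\begin{proof}
For $j\geqslant1$, choose $g_j\colon G_{2^j}\to X$ with $g_j(0)=0$ and
$$
\norm{x-y}\leqslant\norm{g_j(x)-g_j(y)}\leqslant L\norm{x-y}.
$$
Put $f_j=g_j\circ R_1$, so that $\kappa_{f_j}(D)\geqslant D-1$. Let $I_j$ be given by Lemma \ref{lem:cancel} with $m_j=j+2$ and $\eps_j=1$. Choose $8$-Lipschitz functions $\theta_j\colon[0,\infty)\to[0,2^j]$ that equal $2^j$ on $[2^{j-2},2^j]$ and vanish outside $(2^{j-3},2^{j+1})$. Define
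$$
\phi_j(x)=S\big(x\wedge\theta_j(\norm x)\big),\qquad F(x)=\sum_jf_j\big(I_j\phi_j(x)\big),\qquad x\in c_0^+.
$$
At most four terms are nonzero at any point, so $\om_F(t)\leqslant8L(8t+1)$.

Suppose $\norm{x-y}>2$ and $\norm y\leqslant\norm x$. As both vectors are positive, $\norm{x-y}\leqslant\norm x$. Choose $j$ with $2^{j-1}<\norm x\leqslant2^j$. The terms of index greater than $j+2$ vanish at both points, and $x\wedge\theta_j(\norm x)=x$. Put $y'=y\wedge\theta_j(\norm y)$. Either $y'=y$ or $\norm{y'}\leqslant\norm y<2^{j-2}$, and in both cases $\norm{x-y'}\geqslant\norm{x-y}/2$. By \eqref{eq:split}, the vectors $\phi_j(x)$ and $\phi_j(y)$ are $(\norm{x-y}/2-1)$-split. Hence $\norm{F(x)-F(y)}\geqslant\norm{x-y}/4-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(3)]
Restrict a coarse Lipschitz embedding of $c_0$ to a large multiple of $G$ and rescale. This gives $f=(f_1,f_2)\colon G\to X\oplus_\infty Y$ with
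$$
\norm{x-y}\leqslant\norm{f(x)-f(y)}\leqslant L\norm{x-y}.
$$
For each $N$, apply Proposition \ref{prop:main} on $G_{2^N}$, with $\eps=1/2$, to the pseudometrics induced by $f_1$ and $f_2$. Call the resulting embedding $J^N$. For $0\leqslant j\leqslant N$, choose a colour $i=c_N(j)\in\{1,2\}$ such that $f_iJ^N$ separates $u_{2^j}$ and $v_{2^j}$ by at least $2^j$. Then
\begin{equation}\label{eq:scale}
\norm{f_i(J^Nx)-f_i(J^Ny)}\geqslant2^{j-2}\qquad\text{for all $2^j$-split }x,y\in G_{2^N}.
\end{equation}

Let $c\colon\N\to\{1,2\}$ be the pointwise limit of a subsequence of the $c_N$. Either colour $2$ contains arbitrarily long intervals or colour $1$ occurs with bounded gaps. In both cases there are a colour $i$ and an integer $m$ with the following property: for every $n$ there is $j_0$ such that each interval $[j-m,j]$, with $j_0\leqslant j\leqslant j_0+n$, contains an integer of colour $i$.

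Given $n$ and such a $j_0$, choose $N\geqslant j_0+n$ so that $c_N=c$ on $[0,j_0+n]$, and set
$$
g(x)=2^{-j_0}f_i\big(J^NS(2^{j_0}x)\big),\qquad x\in G_{2^n}.
$$
This map is $L$-Lipschitz. If $2^l\leqslant\norm{x-y}<2^{l+1}$, then $S(2^{j_0}x)$ and $S(2^{j_0}y)$ are $2^j$-split for every $j\leqslant j_0+l$. Some such $j\geqslant j_0+l-m$ has colour $i$, so \eqref{eq:scale} gives $\norm{g(x)-g(y)}\geqslant2^{-m-3}\norm{x-y}$. The distortion is bounded independently of $n$, and Proposition \ref{prop:CL} applies.
\end{proof}

\subsection{Schreier grids}
Let $\mathcal S_\alpha$ be the Schreier family of order $\alpha<\om_1$. The main theorem of \cite{BR} says that a separable metric space is coarsely universal if, for every $\alpha$, it coarsely contains the integer vectors of $c_0$ with support in $\mathcal S_\alpha$. For Banach targets, Theorem \ref{A} and the rank argument of \cite{BLMS,BR} show that it is enough to test bounded sets, one distance at a time. Write $G_k[\mathcal S_\alpha]$ for the set of vectors in $G_k$ with support in $\mathcal S_\alpha$.

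\begin{cor}
Let $X$ be a separable Banach space. Suppose that, for every $\alpha<\om_1$ and every $K$, there are $k$ and a $1$-Lipschitz map $G_k[\mathcal S_\alpha]\to X$ that keeps antipodal points at least $K$ apart. Then $X$ is coarsely universal.
\end{cor}

\begin{proof}
Fix $K$. A single $k$ works for uncountably many $\alpha$. Consider the Polish space of pairs $(A,g)$, where $A\subseteq\N$ is finite and $g$ is a $1$-Lipschitz map into $X$ that is defined on the vectors of $G_k$ supported in $A$ and keeps antipodal points at least $K$ apart. Let $(A',g')\prec(A,g)$ mean that $A'$ is obtained from $A$ by adding one element larger than all those of $A$, and that $g'$ extends $g$.

This relation is closed. If it were well-founded, its rank would be at least $\om^\alpha$ for uncountably many $\alpha$, contradicting the boundedness theorem \cite[Theorem 31.1]{Kechris}. An infinite descending sequence yields a map on an isometric copy of $G_k$ that witnesses $s(X)\geqslant K$. So $s(X)=\infty$.
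\end{proof}

\section{A remark on products of metric spaces}

Proposition \ref{prop:main} holds for arbitrary bounded pseudometrics, but Section \ref{sec:banach} uses the linear structure of the target to pass from bounded grids to all of $c_0$. Some such structure is necessary.

\begin{prop}
There are separable metric spaces $M_0$ and $M_1$ such that $c_0$ bi-Lipschitz embeds into $M_0\times M_1$, while neither factor contains a coarse copy of $\Z$.
\end{prop}

\begin{proof}
For $i=0,1$, let $A_i=\{2^{2n+i}\del n\in\Z\}$ and $\theta_i(r)=4\dist(r,A_i)$. One checks on each interval $[2^n,2^{n+1}]$ that $\max_i\theta_i(r)\geqslant r$. Let $M_i\subseteq\R\oplus_\infty c_0$ be the image of $c_0^+$ under the $4$-Lipschitz map
$$
\psi_i(x)=\big(\norm x,\ x\wedge\theta_i(\norm x)\big).
$$
If $\norm y\leqslant\norm x\leqslant\theta_i(\norm x)$, then $\norm{x-y}\leqslant5\norm{\psi_i(x)-\psi_i(y)}$. So $(\psi_0,\psi_1)$ is a bi-Lipschitz embedding.

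Suppose $g\colon\Z\to M_i$ is a coarse embedding, and put $L=\om_g(1)$. The first coordinate of a point of $M_i$ is its distance to $\psi_i(0)$, so it tends to infinity along both half-lines. For every large $t\in A_i$, each half-line therefore contains a point whose image has first coordinate within $L$ of $t$. These two images are at distance at most $4L$. The distance between the two points of $\Z$ tends to infinity with $t$, which is a contradiction.
\end{proof}

Two questions remain open. We do not know whether Theorem \ref{D}(3) holds for bi-Lipschitz embeddings. The argument above selects long finite ranges of scales, and it cannot cover all small scales at once. We also do not know whether Theorem \ref{C} extends from $\ell_p(X)$ to $L_p(X)$, which would be a coarse version of Kwapie\'n's theorem \cite{Kwapien}.

\end{document}
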